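# A Geometric Analogue of the $\mathcal Z$ Algebra and the Degeneracy of the Read–Rezayi States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a sheaf on the Jacobian of a compact Riemann surface, which we call the $\mathcal Z$ sheaf, by removing the free boson from the Read–Rezayi quantum Hall states. We use it to prove the topological degeneracy predicted for these states. On every surface of genus $g$, for all $k\ge1$, $M\ge0$ and $N>k(g-1)$, the number of $N$-particle states without quasiholes at filling $\nu=k/(kM+2)$ is $(1+kM/2)^g$ times a Verlinde number of $\widehat{sl(2)}$ at level $k$. We also count the states with pinned and mobile quasiholes. Finally, we compute the Chern character of the bundle of states over the torus of magnetic fluxes. When no quasihole is mobile, we show that this bundle is projectively flat, with Hall conductance $\nu$. The known results for Laughlin states ($k=1$) and for rank two theta functions ($M=0$) are special cases.

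## 1. Introduction

A basic signature of a topological phase of matter is that the number of its ground states depends on the genus of the surface on which it lives, and on no other feature of that surface. Wen and Niu predicted this for the Laughlin states [1]. Its non-Abelian version concerns the states of Moore and Read [2] and of Read and Rezayi [3]. These are labelled by two integers $k\ge1$ and $M\ge0$, and describe electrons when $M$ is odd. They are the zero modes of explicit interactions, and are therefore defined by elementary vanishing conditions. Conformal field theory supplies solutions of these conditions, and so predicts their number; see [4] for $k=2$ in higher genus. It does not show that there are no other solutions. The problem is to count them from the definition.

Several cases are known. On the sphere the count is complete [5, 6, 7]. On the torus it was carried out for $k=2$ in [5], and in the thin torus limit for all $k$ in [8]. In arbitrary genus, Klevtsov and Zvonkine proved the conjecture of Wen and Niu, which is the case $k=1$ [9]. They also computed the Chern character of the Laughlin bundle, and proposed projective flatness as a test for topological states. Their method has been extended to Abelian multilayer states [10]. For the bosonic states with $M=0$, the work of Bertram [11], Thaddeus [12], and Stoyanovsky and Feigin [13] identifies the solutions with rank two theta functions, whose bundles over the Jacobian were studied by Popa [14]. To our knowledge, the cases $k\ge2$, $M\ge1$, $g\ge2$ have remained open. They include every non-Abelian state of electrons in the series.

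In their construction of the $\mathcal Z_q$ algebra, Bougourzi and Vinet [15] strip the Heisenberg exponentials off the currents. A module then becomes the product of a Fock space and a smaller space, which is studied by itself. At $q=1$, the only value needed here, this idea goes back to Lepowsky, Wilson and Primc [16]. It suits our problem because $M$ enters only through the Heisenberg factor. On a Riemann surface that factor consists of theta functions, and what remains after its removal is a sheaf on the Jacobian which does not depend on $M$. We determine the cohomology of this sheaf, and thereby settle all values of $k$, $M$ and $g$ together.

We borrow several other tools. The Abel–Jacobi map and a vanishing theorem were used for $k=1$ in [9]. The filtration by clusters is due to [13], and the symmetrized wave functions appear in [17]. We sum over clusters as one does for $Q$-systems [18], and our last residue computation resembles that of [12]. The step that makes the count exact is to recognize the clustering condition as a multiplier ideal. Related uses of square integrability occur in [19].

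The plan is the following. Section 2 defines the states and recalls what we need about symmetric products. Section 3 introduces the $\mathcal Z$ sheaf and proves a vanishing theorem for it. In Section 4 we compute the degeneracies, and discuss the cases $k=1$, $k=2$ and $k=3$. Section 5 treats the dependence on the magnetic fluxes, and Section 6 contains our conclusions.

## 2. The Read–Rezayi states

A standard $\widehat{sl(2)}$-module of level $k$ decomposes as $S(\hat h^-)\otimes W$, and the raising current acts on it as
$$X(z)=S^-(z)S^+(z)\otimes\mathcal Z(z),\tag{1}$$
where $S^\pm(z)$ are exponentials of the Heisenberg generators [15, 16]. The contraction of these exponentials is $(1-w/z)^{2/k}$. The electron operator of [3] keeps $\mathcal Z(z)$, and changes the boson so that this exponent becomes $2/k+M=1/\nu$. Its correlation functions have the form
$$\Psi=\prod_{a<b}(z_a-z_b)^M\,f(z_1,\dots,z_N).$$
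Here $f$ is symmetric, and vanishes when $k+1$ of its arguments coincide. If a quasihole of weight $\lambda$ sits at the origin, $f$ also vanishes when $k-\lambda+1$ arguments are zero. These conditions make sense on any surface, and we take them as the definition.

Let $C$ be a compact connected Riemann surface of genus $g$, and $L$ a holomorphic line bundle of degree $d$ on it. Fix $N\ge1$, and $n\ge0$ distinct points $P_i$ with integer weights $1\le\lambda_i\le k$. We write $j_i=k-\lambda_i$ and $|\lambda|=\sum_i\lambda_i$. Let $\pi:C^N\to C_N$ be the map to the symmetric product, and $\Delta\subset C^N$ the sum of the divisors $z_a=z_b$, $a<b$.

Consider the local sections of $L^{\boxtimes N}$ which vanish to order at least $M$ along $\Delta$, and are symmetric for even $M$ and antisymmetric for odd $M$. They form a line bundle $\mathcal L_M$ on $C_N$, locally generated by a product of $M$-th powers of Vandermonde determinants. For $M=0$ we denote it by $L^{(N)}$.

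Let $\mathcal I\subset\mathcal O_{C_N}$ be the ideal of functions vanishing at every divisor that has a point of multiplicity greater than $k$, or contains $(j_i+1)P_i$ for some $i$. The space of Read–Rezayi states is
$$\mathcal R(L)=H^0(C_N,\mathcal I\otimes\mathcal L_M).\tag{2}$$
We set
$$\ell=d-2g+2-M(N+g-1),\qquad p=k\ell-2N-|\lambda|.\tag{3}$$
Equivalently, $d=N/\nu+(M+2)(g-1)+(|\lambda|+p)/k$, so that $p$ is the number of mobile quasiholes. Our only hypothesis will be
$$\ell+p>2g-2+n.\tag{4}$$
For $p=n=0$ it reads $N>k(g-1)$.

We now recall some classical facts [20]. Let $u:C_m\to J=\mathrm{Pic}^m(C)$ be the Abel–Jacobi map. Let $\theta$ denote the class of a theta line bundle $\Theta$, and also its pullback by $u$. Let $\xi$ be the class of the ample divisor $X_P=\{D\in C_m:D\ge P\}$.

For $m\ge1$, the group $H^2(C_m,\mathbb Z)$ has no torsion, and $c_1(L^{(m)})=d\xi$. The maps $u^*$ and $L\mapsto L^{(m)}$ identify $\mathrm{Pic}^0(C_m)$ with $\mathrm{Pic}^0(J)$ and $\mathrm{Pic}^0(C)$ respectively. The discriminant divisor $\delta\subset C_m$ satisfies $\pi^*\delta=2\Delta$, and
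$$[\delta]=2\bigl((m+g-1)\xi-\theta\bigr).\tag{5}$$
The Todd class and Poincaré's formula are
$$\mathrm{td}(C_m)=\Bigl(\frac{\xi}{1-e^{-\xi}}\Bigr)^{m-g+1}\exp\Bigl(\frac{\theta}{e^\xi-1}-\frac\theta\xi\Bigr),\qquad u_*\phi(\xi)=\operatorname*{Res}_{x=0}\phi(x)\,x^{g-m-1}e^{\theta/x}dx,\tag{6}$$
for any power series $\phi$.

On a product of $k$ Jacobians, with projections $u_a$, put $\theta_a=u_a^*\theta$ and $\theta_{ab}=(u_a+u_b)^*\theta-\theta_a-\theta_b$. For any symmetric matrix $K$ one has
$$\int_{J^k}e^{\theta_K}=(\det K)^g,\qquad \theta_K=\sum_aK_{aa}\theta_a+\sum_{a<b}K_{ab}\theta_{ab}.\tag{7}$$

## 3. The $\mathcal Z$ sheaf

We first separate the boson. By (5),
$$c_1(\mathcal L_M)=d\xi-\tfrac M2[\delta]=(\ell+2g-2)\xi+M\theta.$$
Fix a line bundle $L_0$ of degree $\ell+2g-2$ on $C$. Then
$$\mathcal L_M\simeq L_0^{(N)}\otimes u^*(\Theta^M\otimes\mathcal P_L),$$
where $L\mapsto\mathcal P_L$ is an isomorphism from $\mathrm{Pic}^d(C)$ to $\mathrm{Pic}^0(J)$. We define the $\mathcal Z$ sheaf by
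$$\mathcal Z=u_*\bigl(\mathcal I\otimes L_0^{(N)}\bigr).$$
The projection formula gives
$$\mathcal R(L)=H^0(J,\ \Theta^M\otimes\mathcal P_L\otimes\mathcal Z).\tag{8}$$
This is the analogue of (1). For fixed $N$ and $\ell$, the integer $M$ and the fluxes appear only in the theta factor, while the clustering conditions appear only in $\mathcal Z$.

To study $\mathcal Z$ we need the local structure of $\mathcal I$. It is known [13, 6], but we derive it in the form that we use. Let $\mu$ be a partition of $N$ with $m_a$ parts equal to $a$, for $1\le a\le k$, and no larger parts. Consider the finite map
$$\iota_\mu:C_{m_1}\times\dots\times C_{m_k}\to C_N,\qquad (D_a)\mapsto\sum_a aD_a.$$
We call a point of $D_a$ a cluster of size $a$. Let $\mathcal I_\mu$ consist of the sections of $\mathcal I$ killed by $\iota_{\mu'}^*$ for all $\mu'$ lexicographically greater than $\mu$. These sheaves filter $\mathcal I$, and the successive quotients are the images $\iota_\mu^*\mathcal I_\mu$. We claim that
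$$\iota_\mu^*\mathcal I_\mu=\iota_{\mu*}\mathcal O(-E_\mu),\qquad E_\mu=\sum_{a<b}2a\,\Delta_{ab}+\sum_a a\,\delta_a+\sum_{a,i}(a-j_i)_+X_{a,P_i}.\tag{9}$$
Here $\Delta_{ab}$ is the divisor where $D_a$ meets $D_b$, the divisors $\delta_a$ and $X_{a,P}$ come from $C_{m_a}$, and $x_+=\max(x,0)$.

The claim is local on $C_N$, and a neighbourhood of any finite subset of $C$ embeds in $\mathbb C$. We may therefore check it for symmetric polynomials.

Let $f\in\mathcal I_\mu$, and take two clusters of sizes $b\ge a$, at $x$ and $y$ respectively. Release the variables $y_1,\dots,y_a$ of the second one. Setting $y_1=x$ creates a cluster of size $b+1$, hence a partition greater than $\mu$, and so $f$ vanishes there. This zero is double. Indeed, $f$ is symmetric in the $b+1$ variables concerned, so its first derivatives in them are equal on their diagonal, and their sum is zero. Thus $\iota_\mu^*f$ is divisible by $(x-y)^{2a}$.

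Next, expand $f$ at $P_i$ in the $a$ variables of one cluster. Since $f$ vanishes when $j_i+1$ of them equal $P_i$, each monomial involves at least $a-j_i$ of them. This proves that the left side of (9) is contained in the right side.

For the converse, distribute the variables into $k$ groups, the group $\gamma$ having $N_\gamma=\sum_{a\ge\gamma}m_a$ elements. Choose a symmetric polynomial $F_\gamma$ in $N_\gamma$ variables for each group, and let
$$f=\sum\ \prod_{\gamma=1}^k\Bigl(F_\gamma\prod_{\{z,z'\}\subset\gamma}(z-z')^2\prod_{i:\,j_i<\gamma}\ \prod_{z\in\gamma}(z-P_i)\Bigr),\tag{10}$$
the sum being over all distributions. A term is nonzero only if equal variables lie in different groups, and the variables equal to $P_i$ lie in the first $j_i$ groups. Hence $f\in\mathcal I$.

In a nonzero term, any $r$ clusters contain at most $\sum_\gamma\min(r,N_\gamma)=\mu_1+\dots+\mu_r$ variables. Hence $f\in\mathcal I_\mu$. For clusters of type $\mu$, the $r$ largest ones attain this bound for every $r$. This forces each cluster of size $a$ to occupy the groups $1,\dots,a$.

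All surviving terms of $\iota_\mu^*f$ are therefore equal. Each is the equation of $E_\mu$ times $\prod_\gamma F_\gamma$, where $F_\gamma$ is evaluated on the clusters of size at least $\gamma$. Differences of power sums give the power sums of the clusters of each size, so these products span all polynomial functions on $\prod_a\mathbb C_{m_a}$. This proves (9).

We have also shown that the functions (10) generate $\mathcal I$ locally, and this controls their orders of vanishing. Suppose that $r$ variables approach $P_i$, with $r_\gamma$ of them in the group $\gamma$, and write $j=j_i$. The corresponding term of (10) vanishes to order at least
$$\sum_{\gamma\le j}r_\gamma(r_\gamma-1)+\sum_{\gamma>j}r_\gamma^2\ \ge\ \frac{r(r-j)}k.\tag{11}$$
To see the inequality, note that the minimum of the left side is the sum of the first $r$ terms of the sequence which contains each of $0,2,4,\dots$ exactly $j$ times and each of $1,3,5,\dots$ exactly $k-j$ times, in increasing order. This sum is piecewise linear in $r$. At its break points $r\equiv0,j \pmod k$ it equals the right side, which is convex. When $r$ variables approach each other at an unmarked point, the same bound holds with $j=k$.

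We can now express clustering as an integrability condition. For a rational number $c$ with
$$\frac2{k+1}\le c<\frac2k,$$
consider the effective $\mathbb Q$-divisor
$$B_c=c\Delta+\sum_i\Bigl(1-\frac{cj_i}2\Bigr)\pi^*X_{P_i}$$
on $C^N$. Let $\mathcal J$ be its multiplier ideal, which consists of the functions that are locally square integrable after division by an equation of $B_c$.

The support of $B_c$ is locally a product of braid arrangements, with each $P_i$ acting as one more, frozen, variable. It is resolved by blowing up the loci $Y$ where $r\ge2$ given variables coincide, or where $r\ge1$ given variables equal one $P_i$. Consequently $f\in\mathcal J$ if and only if
$$\operatorname{ord}_Yf>\operatorname{mult}_YB_c-\operatorname{codim}Y$$
for all these loci [21]. For the two kinds of loci, this reads
$$\operatorname{ord}_Yf>(r-1)\Bigl(\frac{cr}2-1\Bigr),\qquad \operatorname{ord}_Yf>\frac c2\,r(r-1-j_i).\tag{12}$$

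The first condition is empty for $r\le k$, and forces $f$ to vanish on $Y$ for $r=k+1$. The second is empty for $r\le j_i$, and forces $f$ to vanish on $Y$ for $r=j_i+1$. A symmetric section of $\mathcal J$ thus lies in $\mathcal I$. Conversely, (11) and $c<2/k$ show that a section of $\mathcal I$ satisfies the first condition for all $r>k$, and the second for all $r>j_i$. We obtain
$$\mathcal I=(\pi_*\mathcal J)^{S_N}.\tag{13}$$

Nadel's vanishing theorem states that $H^i(X,\mathcal A\otimes\mathcal J(B))=0$ for $i>0$, if $X$ is smooth and projective, $B$ is an effective $\mathbb Q$-divisor, and $\mathcal A$ is a line bundle with $\mathcal A-K_X-B$ ample [22, Theorem 9.4.8]. By (5), the class of $L_0^{\boxtimes N}-K_{C^N}-B_c$ is $\pi^*(\kappa(c)\xi+c\theta)$, where
$$\kappa(c)=\ell-c(N+g-1)-\sum_i\Bigl(1-\frac{cj_i}2\Bigr).$$

Assume that $\kappa(c)>0$. Choose an origin in $J$. Let $\psi:J'\to J$ be an isogeny, and $A$ a line bundle on $J'$ such that $c_1(A)+c\,\psi^*\theta$ is nef. We apply Nadel's theorem to $L_0^{\boxtimes N}\otimes A$ on the étale cover $C^N\times_JJ'$. Multiplier ideals commute with étale pullback, and the relevant class is the sum of an ample class and a nef one. Taking $S_N$-invariants and using (13), we find that the pullback of $\mathcal I\otimes L_0^{(N)}$, tensored with $A$, has no higher cohomology on $C_N\times_JJ'$.

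Take first $\psi=\mathrm{id}$ and $A$ a high power of $\Theta$. The Leray spectral sequence and Serre's theorems then show that the higher direct images under $u$ vanish. Flat base change now gives, for all $\psi$ and $A$ as above,
$$R^iu_*\bigl(\mathcal I\otimes L_0^{(N)}\bigr)=0,\qquad H^i(J',\psi^*\mathcal Z\otimes A)=0,\qquad i>0.\tag{14}$$

Finally,
$$(k+1)\,\kappa\Bigl(\frac2{k+1}\Bigr)=\ell+p-(2g-2+n),$$
so this value of $\kappa$ is positive exactly when (4) holds. In summary, *under the hypothesis (4), and for every $M\ge0$ and every $L$ of degree $d$,*
$$\dim\mathcal R(L)=\chi(J,\mathcal Z\otimes\Theta^M)=\sum_\mu\chi\bigl(\iota_\mu^*\mathcal L_M(-E_\mu)\bigr).\tag{15}$$

## 4. Explicit computation of the degeneracies

We assume (4) throughout this section. Let $G$ be the $k\times k$ matrix with entries $\min(a,b)$, let $v=(1,2,\dots,k)^T$, and put $h_a=a\ell-\sum_i(a-j_i)_+$.

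We have $\iota_\mu^*\xi=\sum_a a\xi_a$ and $\iota_\mu^*\theta=\theta_{vv^T}$. Pulling (5) back by the addition of divisors gives $[\Delta_{ab}]=m_b\xi_a+m_a\xi_b-\theta_{ab}$. The line bundle in the last member of (15) therefore has the class
$$\sum_a\bigl(h_a-2(Gm)_a\bigr)\xi_a+\theta_{2G+Mvv^T}.$$
By the Riemann–Roch theorem, (6) and (7), its Euler characteristic is
$$\chi_\mu=\operatorname*{Res}_{x=0}\ \det(2G+D+Mvv^T)^g\prod_a e^{(h_a-2(Gm)_a)x_a}\,y_a^{\,g-1-m_a}\,dx_a,\tag{16}$$
where $y_a=1-e^{-x_a}$ and $D=\operatorname{diag}\bigl((1-y_a)/y_a\bigr)$.

To sum these numbers we introduce
$$Q_a=e^{(Gx)_a},\qquad T_a=y_aQ_a^2,\qquad H=\det(2G+D)\prod_ay_a,\qquad \rho=v^T(2G+D)^{-1}v.$$
All of them are power series in $x$, and $H(0)=1$. Since $M$ multiplies a matrix of rank one, the boson separates here too:
$$\det(2G+D+Mvv^T)=\det(2G+D)\,(1+M\rho).$$
Each $T_a$ is $x_a$ times a unit, and
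$$d\log T=(2G+D)\,dx.\tag{17}$$
Using the $T_a$ as coordinates in (16), we see that $\chi_\mu$ is the coefficient of $\prod_aT_a^{m_a}$ in $e^{h\cdot x}H^{g-1}(1+M\rho)^g$. The sum over $\mu$ is obtained by setting $T_a=t^a$ and extracting the coefficient of $t^N$. As $(a-j)_+=a-\min(a,j)$, this gives
$$\dim\mathcal R(L)=\operatorname*{Res}_{t=0}\ t^{-N}Q_k^\ell\prod_i\frac{Q_{j_i}}{Q_k}\ H^{g-1}(1+M\rho)^g\,\frac{dt}t,\tag{18}$$
with $Q_0=1$. Moreover $v\cdot x=\log Q_k$, so (17) shows that $\rho=d\log Q_k/d\log t$ along this curve.

Let us parametrize the curve. With the convention $Q_{k+1}=Q_k$, we have $1-y_a=Q_{a-1}Q_{a+1}/Q_a^2$. The equations $T_a=t^a$ become
$$Q_a^2-Q_{a-1}Q_{a+1}=t^a,\qquad 1\le a\le k.$$
The $sl(2)$ characters $R_a=w^{-a/2}(1-w^{a+1})/(1-w)$ satisfy $R_a^2-R_{a-1}R_{a+1}=1$. The solution through $x=0$ is therefore $Q_a=t^{a/2}R_a$ with $t^{1/2}=R_k/R_{k+1}$, that is,
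$$s=\frac{1-w^{k+1}}{1-w^{k+2}},\qquad t=ws^2,\qquad Q_a=s^a\,\frac{1-w^{a+1}}{1-w}.\tag{19}$$
We write
$$\tau=w\,\partial_w\log t,\qquad \sigma=w\,\partial_w\log Q_k,$$
so that $\rho=\sigma/\tau$.

It remains to find $H$. The matrix $G^{-1}$ is tridiagonal, with off-diagonal entries $-1$ and diagonal $(2,\dots,2,1)$, and has determinant $1$. Multiplying by it, we get
$$H=\det E\ \prod_a(1-y_a),$$
where $E$ is tridiagonal, with off-diagonal entries $-1$ and diagonal entries $2/(1-y_a)-\delta_{ak}$.

Put $\eta_a=w\,\partial_w\log R_a$. Differentiating the relation between the $R_a$ gives
$$\eta_{a-1}+\eta_{a+1}=\frac{2\eta_a}{1-y_a},\qquad \eta_0=0.$$
This is the recursion for the principal minors of $E$, and hence $\det E=(\eta_{k+1}-\eta_k)/\eta_1$. Now
$$\eta_{k+1}-\eta_k=-\frac\tau2,\qquad \eta_1=-\frac{1-w}{2(1+w)},\qquad \prod_a(1-y_a)=\frac1{Q_1}=\frac1{s(1+w)}.$$
Thus $H=\tau/\bigl(s(1-w)\bigr)$, and (18) is the residue at $w=0$ of $(\tau+M\sigma)^g\,\Omega$, where
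$$\Omega=w^{-N}s^{\,p+1-g}(1-w)^{1-g}\Bigl(\frac{1-w^{k+1}}{1-w}\Bigr)^{\ell}\ \prod_i\frac{1-w^{j_i+1}}{1-w^{k+1}}\ \frac{dw}w.\tag{20}$$

The functions $t$ and $Q_a$ are invariant under $w\mapsto1/w$. So is the differential in (18), and its residues at $0$ and $\infty$ are equal. The functions $\tau$ and $\sigma$ have only simple poles. The other possible poles of $(\tau+M\sigma)^g\Omega$ are of three kinds.

A. $w=1$. Here $\Omega$ has order $1-g$. Both $\tau$ and $\sigma$ are regular, and they vanish because they change sign under $w\mapsto1/w$. There is no pole.

B. $w^{k+1}=1$, $w\ne1$. The order is at least $(p+1-g)+\ell-n-g$, which is nonnegative by (4). There is no pole.

C. $w^{k+2}=1$, $w\ne1$. The order is at least $-(p+1-g)-g=-p-1$.

The residue theorem therefore yields the general count
$$\boxed{\ \dim\mathcal R(L)=-\frac12\sum_{\zeta^{k+2}=1,\ \zeta\ne1}\ \operatorname*{Res}_{w=\zeta}\ (\tau+M\sigma)^g\,\Omega.\ }\tag{21}$$

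If $p<0$ there are no poles of type C, and $\mathcal R(L)=0$. If $p=0$ they are at most simple. In that case write $w=\zeta e^\epsilon$, with $\zeta=e^{2\mathrm i\varphi_r}$ and $\varphi_r=\pi r/(k+2)$, $1\le r\le k+1$. To leading order in $\epsilon$,
$$s\sim-\frac{1-\zeta^{-1}}{(k+2)\epsilon},\qquad \tau\sim-\frac2\epsilon,\qquad \sigma\sim-\frac k\epsilon.\tag{22}$$
The remaining factors of (20) are evaluated by
$$\frac{1-\zeta^{k+1}}{1-\zeta}=-\zeta^{-1},\qquad \frac{1-\zeta^{j_i+1}}{1-\zeta^{k+1}}=e^{-\mathrm i\lambda_i\varphi_r}\,\frac{\sin(\lambda_i+1)\varphi_r}{\sin\varphi_r}.$$
Since $2N+|\lambda|=k\ell$, their phases combine with $\zeta^{-N}$ into $(-1)^{\ell(r-1)}$. Using $(1-\zeta)(1-\zeta^{-1})=4\sin^2\varphi_r$, we arrive at
$$\boxed{\ \dim\mathcal R(L)=\Bigl(\frac{kM+2}2\Bigr)^g\,V\qquad(p=0),\ }\tag{23}$$
where
$$V=\Bigl(\frac{k+2}2\Bigr)^{g-1}\sum_{r=1}^{k+1}(-1)^{\ell(r-1)}(\sin\varphi_r)^{2-2g}\prod_i\frac{\sin(\lambda_i+1)\varphi_r}{\sin\varphi_r}.$$
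For even $\ell$, this is the Verlinde number of $\widehat{sl(2)}$ at level $k$, in genus $g$, with weights $\lambda_i$. For odd $\ell$, it is the Verlinde number with one additional weight $k$.

In summary, *on every compact Riemann surface, for every line bundle and every position of the pinned quasiholes, and under the hypothesis (4), the number of Read–Rezayi states is given by (21). It is zero for $p<0$, and it equals the predicted topological degeneracy (23) for $p=0$.*

The vanishing extends to all $p<0$, without (4), as soon as $2N+|\lambda|>k(2g+k+n-1)$. Indeed $\mathcal R(L)\subset\mathcal R(L(P))$, so we may raise $d$ until $-k\le p<0$, and then (4) holds.

Let us now examine the first levels, with $p=0$. The leading coefficient in $M$ of (23) shows that $\mathcal Z$ has rank $(k/2)^gV$.

**Case I: $k=1$.** For $n=0$ we have $V=2^g$. The sheaf $\mathcal Z$ has rank one, just as the $\mathcal Z$ algebra reduces to a group algebra at this level. We recover the degeneracy $(M+2)^g$ of [1, 9] for $N\ge g$.

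The bound (4) is sharp here. For $N=g-1\ge1$, the states are the sections of a line bundle of class $(M+2)\theta$ restricted to the theta divisor. Their number is only $(M+2)^g-(M+1)^g$.

**Case II: $k=2$.** For $n=0$ we have $\ell=N$, and the number of Moore–Read states is
$$(M+1)^g\,2^{g-1}\bigl(2^g+(-1)^N\bigr),\qquad N>2g-2.$$
The rank of $\mathcal Z$ is the number of even or odd spin structures, in agreement with the Clifford algebra that appears at this level. With $2m>0$ pinned quasiholes of weight one, the degeneracy is $(M+1)^g2^{2g+m-1}$.

As a check, take $g=2$, $M=1$ and $N=3$, so that $d=9$. The states form the kernel of the Wronskian map $\Lambda^3H^0(L)\to H^0(L^3\otimes K_C^3)$. These spaces have dimensions $56$ and $32$, and the formula gives $24$.

**Case III: $k=3$.** For electrons with $M=1$ and $n=0$, formula (23) gives $10$ states on the torus and $125$ states in genus two.

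## 5. The bundle of states over the torus of fluxes

We keep the hypothesis (4) and let $L$ vary. We use a Poincaré bundle on $C\times\mathrm{Pic}^d(C)$ which is trivial along one point $P_0$ of $C$, and take $u(NP_0)$ as the origin of $J$. By (8) and (14), the spaces $\mathcal R(L)$ form a vector bundle $\mathcal R$ on $\mathrm{Pic}^d(C)$. It is the Fourier–Mukai transform of $\mathcal Z\otimes\Theta^M$.

We first compute Chern characters. By (6), (9), (14) and the Grothendieck–Riemann–Roch theorem, $\operatorname{ch}\mathcal Z$ is the direct image of a polynomial in the $\theta_a$ and $\theta_{ab}$ under the map $\sum_a au_a:J^k\to J$. It is thus invariant under $Sp(2g)$, and so it is a polynomial in $\theta$.

Such a polynomial is determined by the numbers $\int_J e^{M\theta}\operatorname{ch}\mathcal Z$, which are given by (21). On cohomology, the Fourier–Mukai transform sends $e^{x\theta}$ to $x^ge^{-\theta/x}$ [23]. Hence
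$$\operatorname{ch}\mathcal Z=-\frac12\sum_\zeta\operatorname*{Res}_{w=\zeta}\ \sigma^ge^{\theta\tau/\sigma}\,\Omega,$$
$$\operatorname{ch}\mathcal R=-\frac12\sum_\zeta\operatorname*{Res}_{w=\zeta}\ (\tau+M\sigma)^g\exp\Bigl(-\frac{\sigma\,\theta}{\tau+M\sigma}\Bigr)\Omega,\tag{24}$$
with $\zeta$ as in (21). Since $\theta^{g+1}=0$, the coefficients of $\Omega$ are homogeneous polynomials of degree $g$ in $\tau$ and $\sigma$.

From now on let $p=0$ and $V\ne0$. Then (22) reduces these formulas to
$$\operatorname{ch}\mathcal Z=\Bigl(\frac k2\Bigr)^gV\,e^{2\theta/k},\qquad \operatorname{ch}\mathcal R=\Bigl(\frac{kM+2}2\Bigr)^gV\,e^{-\nu\theta}.\tag{25}$$
These are the Chern characters that projectively flat bundles would have. To prove projective flatness, we first show that $\mathcal Z$ does not change when $k$ particles are added.

Choose an unmarked point $P$. Let $\mathcal Z'$ be the $\mathcal Z$ sheaf for $N+k$ particles and the line bundle $L_0(2P)$. Its parameters are $\ell+2$ and $p=0$. Place $k$ of the particles at $P$. By the argument following (9), the result has a double zero at $P$ in each remaining variable. After division by these zeros it is a section of $\mathcal I\otimes L_0^{(N)}$. Identifying $\mathrm{Pic}^{N+k}(C)$ with $J$ by translation, we obtain a map $\mathcal Z'\to\mathcal Z$.

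Its kernel is the $\mathcal Z$ sheaf with one more pinned quasihole, of weight one, at $P$. The parameters of the latter are $\ell+2$, $p=-1$ and $n+1$, and they satisfy (4). By Section 4, the kernel has no sections after any twist by $\Theta^M$, $M\ge0$, so it is zero. By (23), $\mathcal Z'$ and $\mathcal Z$ have the same Hilbert polynomial. Therefore
$$\mathcal Z'\simeq\mathcal Z.\tag{26}$$

For $p=0$ we have
$$\kappa(c)=\Bigl(1-\frac{kc}2\Bigr)(\ell-n)-c(g-1).$$
By (26) we may take $\ell$ as large as we like without changing $\mathcal Z$. Thus the second vanishing in (14) holds for $c$ arbitrarily close to $2/k$.

Let $[k]$ denote multiplication by $k$ on $J$, and set
$$\mathcal F=[k]^*\mathcal Z\otimes\Theta^{-2k}.$$
Since $[k]^*\theta=k^2\theta$, formula (25) shows that $\operatorname{ch}\mathcal F$ is a constant. Since ampleness is an open condition, (14) shows that
$$H^i(J',\psi^*\mathcal F\otimes A)=0,\qquad i>0,\tag{27}$$
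for every isogeny $\psi:J'\to J$ and every ample line bundle $A$ on $J'$.

By Hacon's criterion [24, Theorem 1.2], a coherent sheaf satisfying (27) has the property that the Fourier–Mukai transform of its derived dual is a sheaf, placed in a single degree. In our case the Chern character of this sheaf is a multiple of the class of a point, so it has finite support. Sheaves of finite support correspond under the transform to translation invariant vector bundles [23]. Hence $\mathcal F$ is such a bundle.

Recall that a vector bundle is semihomogeneous if each of its translates differs from it by a line bundle. Equivalently, the pairs consisting of a translation and a twist by $\mathrm{Pic}^0$ which together preserve it form a group of dimension $g$. This property can be tested after pullback by an isogeny, and it implies projective flatness [25].

We have just shown that $[k]^*\mathcal Z$ is semihomogeneous. So, therefore, are $\mathcal Z$ and $\mathcal Z\otimes\Theta^M$. The Fourier–Mukai transform exchanges translations and twists, and so $\mathcal R$ is semihomogeneous too.

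In summary, *under the hypothesis (4), the Read–Rezayi states form a vector bundle over the torus of fluxes, with Chern character (24). If $p=0$, this bundle is projectively flat, and*
$$c_1(\mathcal R)=-\frac{k}{kM+2}\,\operatorname{rank}(\mathcal R)\,\theta.$$
Thus these states pass the test proposed in [9], and their Hall conductance, defined by this slope, is exactly $\nu$ at finite $N$.

## 6. Conclusions

We have carried the separation of the Heisenberg algebra from the $\mathcal Z$ algebra over to Riemann surfaces. It reduces all Read–Rezayi states of a given level to a sheaf on the Jacobian that is independent of $M$, and whose higher cohomology is controlled by a multiplier ideal. This proves the predicted topological degeneracy in every genus, for bosons and for electrons, and gives the number of states with quasiholes. It also gives projective flatness over the torus of fluxes.

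Our results concern the zero modes as holomorphic objects. They do not address the spectral gap, nor the curvature of the Berry connection of the physical scalar product. It would be interesting to let the surface and the quasiholes vary as well, and to identify the resulting action of the mapping class group with that of the parafermionic conformal field theory. One would also like to construct the $\mathcal Z$ sheaves of higher rank, which should count the non-Abelian spin singlet states.
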